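\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathscr{H}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}_W}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{On the densest packing of thick curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how much rope fits into a given volume. For links of thickness one whose radius of curvature is at least the diameter of the rope, the $2/\sqrt3$-neighbourhood is shown to have volume at least $\sqrt{12}$ times the length. No packing of such ropes, however twisted, knotted or woven, has density above $\pi/\sqrt{12}$, and the hexagonal array of parallel lines is the only periodic optimizer. This carries the theorem of Bezdek and Kuperberg over from rigid cylinders to flexible ropes, and it gives the sharp asymptotics for the optimal packing in a large ball. For ropes that bend more sharply the bound holds up to a term measuring the frequency of sharp bends. Whether that term can be dropped remains open.

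\medskip
\centerline{Mathematics Subject Classification (2020): 52C17, 49Q10, 53A04, 57K10}
\end{abstract}

\section{Introduction}

The \emph{thickness} $\triangle[\gamma]$ of Gonzalez and Maddocks \cite{GM} is the infimum of the radii of all circles through three points of a curve $\gamma\subset\R^3$. Its reciprocal is the limit of the $p$-th roots of the Menger curvature energies as $p\to\infty$. Strzelecki, Szuma\'nska and von der Mosel related these energies to compaction. They proved that among loops of length one in a closed ball of radius $1/(2\pi)$ only great circles minimize their double integral energy \cite[Theorem 3.2]{SSvdM}, and they bounded crossing numbers by estimating how much curve fits into a spherical shell \cite[Section 4]{SSvdM}. By the recent work of Dohmen and Scholtes \cite{DS}, circles minimize integral Menger curvature even without a container. Confinement therefore matters only when the circle no longer fits. In the extreme case one is led to Kepler's question for ropes: \emph{which fraction of space can be filled by tubes of constant radius?}

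Parallel straight tubes in hexagonal order fill the fraction $\pi/\sqrt{12}=0.9068\ldots$. Bezdek and Kuperberg \cite{BK} proved that no packing of congruent \emph{straight} infinite cylinders does better; see Kusner \cite{Ku} for long finite cylinders. For curved tubes, optimal packing has been studied in connection with proteins and DNA \cite{MMTB,SM}. Starostin \cite{St} described curved bundles in perfect hexagonal order, and Gerlach and von der Mosel \cite{GvdM} found the longest ropes on a sphere for infinitely many values of the thickness. To our knowledge, no sharp density bound has been available for ropes in space that are allowed to bend.

The purpose of this paper is to prove such a bound. We write $B_t(E)$ for the open $t$-neighbourhood of a set $E$, $|E|$ for its volume, and
\[
\dens E:=\limsup_{R\to\infty}\frac{|E\cap B_R(0)|}{|B_R(0)|},\qquad \rho:=\frac2{\sqrt3}.
\]

\begin{definition}[\textbf{Rope packing}]
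A \emph{rope packing} is a closed set $\Gamma\subset\R^3$ which is a one-dimensional $C^{1,1}$-submanifold without boundary, such that every point of $B_1(\Gamma)$ has a unique nearest point on $\Gamma$. Its \emph{density} is $\dens B_1(\Gamma)$. It is called \emph{stiff} if its curvature is at most $1/2$ almost everywhere.
\end{definition}

For links, the condition on nearest points says that $\triangle[\Gamma]\ge1$ \cite[Lemma 1]{CKS}, and it forces the curvature to be at most $1$. Stiffness means that the radius of curvature is at least the diameter of the rope; this is the case $\lambda=1$ of the stiff ropelength problem in \cite{CFKS}. A stiff rope can still be wound tightly around another one. The tight Hopf link and the double helix $t\mapsto(\pm\cos t,\pm\sin t,t)$ are both stiff.

\begin{theorem}[\textbf{Volume inequality}]\label{thm:vol}
Every compact stiff rope packing satisfies
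\[
|B_\rho(\Gamma)|\ge\sqrt{12}\,\H^1(\Gamma).
\]
\end{theorem}

\begin{theorem}[\textbf{Densest packing}]\label{thm:dens}
\begin{enumerate}
\item[\rm(i)] Every stiff rope packing has density at most $\pi/\sqrt{12}$.
\item[\rm(ii)] A triply periodic stiff rope packing has density $\pi/\sqrt{12}$ if and only if it consists of parallel lines through a hexagonal lattice of spacing $2$.
\item[\rm(iii)] Let $\Gamma$ be any rope packing, and let $Z$ be a closed set such that the curvature is at most $1/2$ almost everywhere on $\Gamma\setminus Z$. Then, with an absolute constant $C$,
\[
\dens B_1(\Gamma)\le\frac\pi{\sqrt{12}}+C\dens B_{10}(Z).
\]
\end{enumerate}
\end{theorem}

\begin{corollary}[\textbf{Optimal packing in a large ball}]\label{cor:ball}
The supremum of the lengths of all stiff rope packings contained in a ball of radius $R$ is
\[
\frac{2\pi}{3\sqrt3}\,R^3+O(R^2)\qquad\text{as }R\to\infty.
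\]
\end{corollary}

As in \cite{BK}, we cut the Voronoi cell of a rope by its normal planes, and the radius $\rho$ enters because three ropes cannot all come closer than $\rho$ to one point. For straight cylinders each such section has area at least $\sqrt{12}$. This fails for stiff ropes. If a straight rope passes perpendicularly through the centre of a ring of radius $2$, one of its sections is the unit disk. Moreover, curved bundles of coaxial circles attain the hexagonal density locally, so no error proportional to the curvature can be afforded.

Volume must therefore be exchanged between different sections. After the preparations in Section 2, we do this in Section 3 with two exact identities. One is the divergence theorem on the Voronoi walls, and the other is an integration by parts in each normal plane. They turn $|B_\rho(\Gamma)|-\sqrt{12}\,\H^1(\Gamma)$ into the integral of an explicit density. Section 4 shows that this density is non-negative, by estimates for functions of one variable that can be checked with a pocket calculator. The theorems follow in Section 5.

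\subsection{Open problems}

Our results fall short of the full problem in one respect: thickness one permits curvature up to $1$, and the sharp bound is proved here for curvature up to $1/2$. We conjecture that Theorem \ref{thm:dens}\,(i) holds for all rope packings. By part (iii), a counterexample would need sharp bends near a set of positive upper density. It would also be interesting to know whether hexagonal bundles are optimal for the Menger curvature energies of a long curve in a container when $p$ is large but finite.

\section{Rays, walls, and chords}

In Sections 2--4, $\Gamma$ is a stiff rope packing and $d:=\dist(\cdot,\Gamma)$. Arcs of $\Gamma$ are parametrized by arclength, $s\mapsto\gamma(s)$, with tangent $\tau=\gamma'$.

\begin{lemma}[\textbf{Separation}]\label{lem:sep}
Let $y\in\R^3$. On each component of $\Gamma\cap B_2(y)$ the function $|\gamma-y|^2$ is strictly convex. If $p,q\in\Gamma\cap B_{\sqrt2}(y)$ lie in different components of $\Gamma\cap B_2(y)$, then $|p-q|\ge2$.
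\end{lemma}

\begin{proof}
We have $\frac12(|\gamma-y|^2)''=1+\gamma''\cdot(\gamma-y)\ge1-\frac12|\gamma-y|>0$.

Suppose that $|p-q|=2h<2$. The nearest point projection is continuous on the segment $[p,q]$. It moves a point $m$ of this segment by at most $\min\{|m-p|,|m-q|\}$, so its image lies in the closed ball with diameter $[p,q]$. The centre of that ball has distance less than $\sqrt{2-h^2}$ from $y$, and $\sqrt{2-h^2}+h\le2$. Hence $p$ and $q$ are connected in $\Gamma\cap B_2(y)$.
\end{proof}

Distinct nearest points of a point $y\in B_\rho(\Gamma)$ thus have distance at least $2$. Three points on a sphere of radius $r$ satisfy $\sum_{i<j}|x_i-x_j|^2\le9r^2$, and $9\rho^2=12$. So $y$ has at most two nearest points. The \emph{wall} is the set
\[
W:=\{y\in B_\rho(\Gamma):\ y\text{ has two nearest points on }\Gamma\}.
\]
It is relatively closed in $B_\rho(\Gamma)$.

For $y\in W$ with nearest points $x_1,x_2$ put
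\[
r=d(y),\quad n_i=\frac{y-x_i}r,\quad c=|x_2-x_1|,\quad \nu_1=-\nu_2=\frac{x_2-x_1}c,\quad\cos\phi=n_i\cdot\nu_i=\frac c{2r}.
\]
Then $2\le c\le 2r$ and $0\le\phi<\pi/6$. By the convexity in Lemma \ref{lem:sep}, the foot points on short arcs around $x_1$ and $x_2$ are Lipschitz functions near $y$. The distances $d_1,d_2$ to these arcs are therefore of class $C^{1,1}$, with gradients $n_1\ne n_2$. Locally $W=\{d_1=d_2\}$, so $W$ is a $C^{1,1}$-surface with unit normal $\nu_1$.

Along $\Gamma$ choose a parallel normal frame $e_1,e_2$, that is, $e_k'=-(\gamma''\cdot e_k)\tau$; closed components are cut at one point. Let
\[
n=e_1\cos\theta+e_2\sin\theta,\qquad n^\perp=\partial_\theta n,\qquad\kappa=\gamma''\cdot n\in[-\tfrac12,\tfrac12].
\]
The \emph{ray} $(s,\theta)$ has length
\[
r(s,\theta):=\max\{t\le\rho:\ d(\gamma(s)+tn)=t\}.
\]
We call it \emph{free} if $r=\rho$, and \emph{blocked} otherwise.

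A blocked ray ends on $W$. Otherwise $\gamma(s)$ would be the only nearest point of its endpoint, and by Lemma \ref{lem:sep} the ray could be prolonged. Conversely, each point of $W$ is the endpoint of exactly two rays. Since $W$ is relatively closed, it follows that $r$ is continuous.

The map $(s,\theta,t)\mapsto\gamma(s)+tn$ is injective for $0<t<r$, covers $B_\rho(\Gamma)$ up to a null set, and has Jacobian $t(1-t\kappa)$. So for compact $\Gamma$
\begin{equation}\label{vol}
|B_\rho(\Gamma)|=\iint\Big(\frac{r^2}2-\frac{r^3}3\,\kappa\Big)\,d\theta\,ds.
\end{equation}

At a point of $W$, an index $i\in\{1,2\}$ refers to the ray from $x_i$. We use the abbreviations
\begin{gather*}
u=\frac1r\in(u_0,1],\quad u_0=\frac{\sqrt3}2,\qquad J_i=1-r\kappa_i,\quad j_i=uJ_i=u-\kappa_i,\\
\eta=\frac4{c^2},\qquad\xi=1-\eta\ge0,\qquad\beta_i=\tau_i\cdot\nu_i.
\end{gather*}
Note that
\begin{equation}\label{phi}
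u^2=\eta\cos^2\phi,\qquad 1-u^2=\xi+\eta\sin^2\phi.
\end{equation}

Let $\tilde\tau_2$ be the mirror image of $\tau_2$ in the tangent plane of $W$, and let $\alpha$ be the angle between $\tau_1$ and $\tilde\tau_2$. Both vectors are orthogonal to $n_1$. The projection of $\nu_1$ onto the plane orthogonal to $n_1$ has length $\sin\phi$, and its scalar products with $\tau_1$ and $\tilde\tau_2$ are $\beta_1$ and $\beta_2$. Hence $|\beta_i|\le\sin\phi$, and with
\[
Q:=\beta_1^2+\beta_2^2,\qquad D:=\sin^2\phi\,\sin^2\alpha
\]
we have
\begin{equation}\label{gram}
\cos\alpha=\tau_1\cdot\tau_2+2\beta_1\beta_2,\qquad Q-2\beta_1\beta_2\cos\alpha=D.
\end{equation}

\begin{lemma}[\textbf{Geometry of the wall}]\label{lem:wall}
The endpoint map $(s,\theta)\mapsto y$ is locally bi-Lipschitz from the set of blocked rays to $W$, and $\theta\mapsto u(s,\theta)$ is locally of class $C^{1,1}$ there. Almost everywhere on $W$, for tangent vectors $e$ and $i=1,2$,
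\begin{gather}
u\cos\phi\,d\H^2=J_i\,d\theta_i\,ds_i,\label{area}\\
\partial_es_i=J_i^{-1}\,e\cdot\tau_i,\qquad\partial_en_i=u\big[e-(e\cdot n_i)n_i-J_i^{-1}(e\cdot\tau_i)\tau_i\big].\label{dn}
\end{gather}
In the normal plane at $x_1$ one has
\begin{equation}\label{section}
u^2+u_\theta^2=\eta(1-\beta_1^2),\qquad u_{\theta\theta}+u=\omega_1:=\frac{\eta\sin^2\alpha}{2j_2},
\end{equation}
and likewise with the indices exchanged.
\end{lemma}

\begin{proof}
Locally $r(s,\theta)$ is the solution $t$ of $t-d_2(\gamma(s)+tn)=0$. The $t$-derivative of the left side is $1-n_1\cdot n_2>0$, so $r$ is Lipschitz. The inverse of the endpoint map is Lipschitz because $x_1$ and $n_1$ are. Almost everywhere
\[
dy=J\tau\,ds+n\,dr+rn^\perp d\theta,\qquad dn=-\kappa\tau\,ds+n^\perp d\theta.
\]
This gives \eqref{dn}. Projecting along $n$ gives \eqref{area}.

Now fix $s_1$ and put $p=2(x_2-x_1)/c^2$. Then $u=p\cdot n_1$ and $\partial p/\partial s_2=2\tilde\tau_2/c^2$. The last vector is orthogonal to $n_1$, so $u_\theta=p\cdot n_1^\perp$, which is Lipschitz. Thus $u^2+u_\theta^2=|p|^2-(p\cdot\tau_1)^2=\eta(1-\beta_1^2)$. Since $y_\theta$ is tangent to $W$,
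\[
J_2\,\partial_\theta s_2=\tau_2\cdot y_\theta=\tilde\tau_2\cdot y_\theta=r\,\tilde\tau_2\cdot n_1^\perp .
\]
Therefore $u_{\theta\theta}+u=2r(\tilde\tau_2\cdot n_1^\perp)^2/(c^2J_2)=\omega_1$.
\end{proof}

A chord of length close to $2$ must be nearly perpendicular to both ropes. We need this fact in the following quantitative form.

\begin{lemma}[\textbf{Chords}]\label{lem:chord}
At every point of $W$,
\begin{gather}
\beta_i^2\le2\xi,\qquad Q\le3\xi,\qquad Q\le1.72\,\xi+0.275\,D,\label{ch1}\\
D\le\eta(1-u^2)\sin^2\alpha\le6\xi.\label{ch2}
\end{gather}
\end{lemma}

\begin{proof}
Move $x_i$ along its arc by the signed length $ct_i$, where $|t_i|\le|\beta_i|/2$. Since $c\sin\phi=r\sin2\phi\le1$, we have $|ct_i|\le1/2$. The new point differs from $x_i+ct_i\tau_i$ by at most $c^2t_i^2/4$. Its distance from $y$ is at most $\sqrt{\rho^2+1/4}+1/16<\sqrt2$. By Lemma \ref{lem:sep} the two new points have distance at least $2$, so
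\[
c^2|\nu_1+t_2\tau_2-t_1\tau_1|^2\ge\Big(2-\frac{c^2}4(t_1^2+t_2^2)\Big)^2\ge4-c^2(t_1^2+t_2^2).
\]
In other words,
\[
\xi\ge2(t_1\beta_1+t_2\beta_2)-2(t_1^2+t_2^2)+2t_1t_2\,\tau_1\cdot\tau_2.
\]
The choice $(t_1,t_2)=(\beta_1/2,0)$ gives $\beta_1^2\le2\xi$, and similarly for $\beta_2$. The choice $t_i=\beta_i/3$ gives $Q\le3\xi$.

By \eqref{phi}, $\frac14\ge\xi+\eta\sin^2\phi\ge\frac13Q+\frac38Q$, so $Q\le6/17$. By \eqref{gram},
\[
2\beta_1\beta_2\,\tau_1\cdot\tau_2=Q-D-4\beta_1^2\beta_2^2\ge Q-D-Q^2.
\]
The choice $t_i=2\beta_i/5$ thus yields
\[
\xi\ge\tfrac{16}{25}Q-\tfrac4{25}Q^2-\tfrac4{25}D\ge\tfrac{248}{425}Q-\tfrac4{25}D,
\]
which implies the last inequality in \eqref{ch1}.

Next, $\sin^2\phi=1-u^2/\eta\le\eta(1-u^2)$, because the difference of the two sides is $\xi\,(u^2(1+\eta)-\eta)/\eta\ge0$. Finally, with $t=|\cos\alpha|$, \eqref{gram} gives $D\le(1+t)Q\le3(1+t)\xi$. By \eqref{phi},
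\[
(1-u^2)\sin^2\alpha\le(1-t^2)\xi+D\le(4+3t-t^2)\xi\le6\xi.\qedhere
\]
\end{proof}

\section{Two exchange identities}

Put $\mu=\sqrt3/\pi$ and $a=4/25$. On $[u_0,1]$ define
\begin{align*}
\psi(u)&=a\big(u^3-u_0^5u^{-2}\big),\\
b_0(u)&=\frac1{2u}-\mu A(u)+u\psi(u),\qquad A(u)=\frac{\arccos u}{\sqrt{1-u^2}},\\
\Phi(u)&=\Big(\frac16-au_0^5\Big)\frac1u-\frac a3(u^4+u^2)+c_1u+c_0,
\end{align*}
where $c_0,c_1$ are determined by $\Phi(u_0)=\Phi'(u_0)=0$. Then $\psi(u_0)=b_0(u_0)=0$, and $c_0=\frac5{16}a-\frac\rho3$. Let
\[
\lambda:=\frac{2a}3-c_0=\frac\rho3+\frac{17}{300}.
\]
For a ray with curvature component $\kappa$ we set
\[
b:=b_0(u)+\kappa\,\Phi'(u),\qquad b':=b_0'(u)+\kappa\,\Phi''(u),\qquad G:=\frac1{2u^2}-\mu+\Big(\lambda-\frac1{3u^3}\Big)\kappa.
\]

We have $2\psi+u\psi'=\frac45u^3$ and $uA-(1-u^2)A'=1$. Using these, direct differentiation gives
\begin{align*}
ub_0-(1-u^2)b_0'&=\frac1{2u^2}-\mu+\frac45u^5-u\psi'-\psi,\\
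u\Phi'-(1-u^2)\Phi''-\Phi&=\lambda-\frac1{3u^3}-\frac45u^4+\psi'.
\end{align*}
With $J=1-\kappa/u$, these two equations combine to
\begin{equation}\label{ode}
ub-(1-u^2)b'-\kappa\Phi=G+\big(\tfrac45u^5-u\psi'\big)J-\psi.
\end{equation}

Since $2\pi\mu=\sqrt{12}$ and $\int_0^{2\pi}\kappa\,d\theta=0$, formula \eqref{vol} becomes
\begin{equation}\label{volG}
|B_\rho(\Gamma)|-\sqrt{12}\,\H^1(\Gamma)=\iint G\,d\theta\,ds.
\end{equation}
On free rays
\begin{equation}\label{free}
G\ge\tfrac23-\mu-\tfrac12\big|\lambda-\tfrac13\rho^3\big|>0.07.
\end{equation}
On short blocked rays $G$ may be negative. We correct it there by two terms whose integrals vanish.

\begin{lemma}[\textbf{Exchange along the wall}]\label{lem:ex1}
On blocked rays let
\[
\mathcal T:=\Big(\frac{4u^5}{5\eta}-u\psi'\Big)J-\psi+2\psi\beta^2,
\]
and on $W$ let $X:=\psi\cos\phi\,(n_1+n_2)$. For every Lipschitz function $\zeta$ with compact support,
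\[
\iint_{\rm blocked}\zeta(y)\,\mathcal T\,d\theta\,ds=-\int_W\nabla_W\zeta\cdot X\,d\H^2,
\]
where $y$ is the endpoint of the ray.
\end{lemma}

\begin{proof}
The field $w=\frac12(n_1+n_2)=\nabla_Wr$ is tangent to $W$, and $n_i=\nu_i\cos\phi+w$. Hence $|w|^2=w\cdot n_i=\sin^2\phi$ and $w\cdot\tau_i=-\beta_i\cos\phi$. From \eqref{dn},
\begin{align*}
\dv n_i&=u\big[2-\sin^2\phi-(1-\beta_i^2)/J_i\big],\\
\nu_i\cdot\partial_wn_i&=u\cos\phi\,\big[-\sin^2\phi+\beta_i^2/J_i\big].
\end{align*}
Furthermore $\partial_w\psi=-u^2\psi'\sin^2\phi$, and
\[
\partial_w(2\cos\phi)=\partial_w|n_1-n_2|=\sum_i\nu_i\cdot\partial_wn_i.
\]
As $X=2\psi\cos\phi\,w$, we obtain
\[
\dv X=u\cos\phi\sum_{i=1}^2\Big[2\psi\cos^2\phi-u\psi'\sin^2\phi-\frac{\psi(1-2\beta_i^2)}{J_i}\Big]=u\cos\phi\sum_{i=1}^2\frac{\mathcal T_i}{J_i}.
\]
In the last step we used \eqref{phi} and $2\psi+u\psi'=\frac45u^3$.

The field $X$ is tangential, locally Lipschitz, and independent of the numbering of $x_1,x_2$. If $\psi$ is replaced by $(\psi-\epsilon)_+$, then $\zeta X$ has compact support in $W$, and its divergence integrates to zero. Let $\epsilon\to0$, using dominated convergence, and apply \eqref{area}.
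\end{proof}

\begin{lemma}[\textbf{Exchange in a normal plane}]\label{lem:ex2}
On blocked rays let
\[
\mathcal V:=(u-\omega)b-u_\theta^2\,b'-\kappa\Phi.
\]
For almost every $s$, the integral of $\mathcal V$ over all blocked directions $\theta$ is zero.
\end{lemma}

\begin{proof}
Since $\kappa_{\theta\theta}=-\kappa$ and $u_{\theta\theta}=\omega-u$, we have
\[
\partial_\theta\big(-u_\theta\,b+\Phi(u)\,\kappa_\theta\big)=\mathcal V.
\]
By \eqref{section}, $u_\theta$ and $\mathcal V$ are bounded. The function in parentheses tends to zero as $u\to u_0$, because $b_0$, $\Phi$ and $\Phi'$ vanish at $u_0$. Now integrate over each component of $\{\theta:u>u_0\}$, which is an open interval or the whole circle.
\end{proof}

By \eqref{section}, $u_\theta^2=(1-u^2)-(\xi+\eta\beta^2)$. Together with \eqref{ode}, this shows that on the ray from $x_i$ the corrected density $\sigma:=G+\mathcal T-\mathcal V$ equals
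\begin{equation}\label{sigma}
\sigma_i=\frac45u^4j_i\,\frac\xi\eta+2\psi\beta_i^2-(\xi+\eta\beta_i^2)\,b_i'+\omega_ib_i .
\end{equation}
Here $b_i$ and $b_i'$ denote $b$ and $b'$ for $\kappa=\kappa_i$. We collect the two rays that end at the same point of $W$ by means of \eqref{area}. For compact $\Gamma$, \eqref{volG} and the two lemmas give the \emph{excess formula}
\begin{equation}\label{excess}
|B_\rho(\Gamma)|-\sqrt{12}\,\H^1(\Gamma)=\iint_{\rm free}G\,d\theta\,ds+\int_W\mathcal S\,u^2\cos\phi\,d\H^2,\qquad\mathcal S:=\frac{\sigma_1}{j_1}+\frac{\sigma_2}{j_2}.
\end{equation}

\section{The pointwise inequality}

In this section we prove the following result.

\begin{proposition}[\textbf{Positivity}]\label{prop:pos}
One has $\mathcal S\ge0$ almost everywhere on $W$. If $\mathcal S=0$ at a point, then $\xi=0$ and $\sin\alpha=0$ there.
\end{proposition}

The extreme values $\kappa=\pm\frac12$ lead to the functions
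\[
b_\pm:=b_0\pm\tfrac12\Phi',\qquad j_\pm:=u\mp\tfrac12,\qquad K_\pm:=\tfrac45u^4j_\pm.
\]
With $v:=u-u_0\in[0,0.134]$ we compare them with the polynomials
\[
P:=0.799-0.722\,v+13.9\,v^2,\qquad N:=0.2151+2.45\,v,\qquad M:=0.627\,v+8.8\,v^2.
\]

\begin{lemma}[\textbf{Estimates in one variable}]\label{lem:num}
For $u\in[u_0,1]$ the following hold.
\begin{enumerate}
\item[\rm(i)] $K_--b_-'\ge P/2$, \quad $0<b_-'\le N+2\psi$, \quad $b_-\ge Mj_-(1-u^2)$.
\item[\rm(ii)] $K_+-b_+'\ge0.24$, \quad $b_+'\le2\psi$, \quad $b_+\ge-0.078\,j_+(1-u^2)$.
\item[\rm(iii)] $b_0\ge0$ and $b_\pm(1)>0$.
\item[\rm(iv)] $P>1.72\,N$, \quad $P+4.65\,M>3N$, \quad $N<0.363\,j_-$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $au_0^5=0.0779423\ldots$, and
\[
b_0'=-\big(\tfrac12-au_0^5\big)u^{-2}+4au^3-\mu A',\qquad\Phi''=\big(\tfrac13-2au_0^5\big)u^{-3}-a\big(4u^2+\tfrac23\big).
\]
The equation $uA-(1-u^2)A'=1$ and its derivatives give
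\[
A'(u_0)=\tfrac{2\pi}{\sqrt3}-4,\qquad A'(1)=-\tfrac13,\qquad A''(u_0)=0.31868\ldots,\qquad A''(1)=\tfrac4{15}.
\]
Rounded to six places, the values at the endpoints are:
\[
\begin{array}{c|cccc}
 & b_0&\Phi'&b_0'&\Phi''\\\hline
u=u_0&0&0&0.058264&-0.313466\\
u=1&0.030729&-0.059485&0.401719&-0.569218
\end{array}
\]
In particular,
\begin{equation}\label{ends}
0.2149<b_-'(u_0)<0.2151,\quad b_+'(u_0)<-0.0984,\quad b_+'(1)<0.1172,\quad b_+(1)>0.00098.
\end{equation}

\emph{Second derivatives.} Since $A(u)=\int_0^\infty(1+2ut+t^2)^{-1}dt$, the function $A''$ is decreasing. Hence $0.147\le\mu A''\le0.1757$. The function
\[
b_0''+\mu A''=(1-2au_0^5)u^{-3}+12au^2
\]
is convex. Its values at the endpoints are below $2.765$. Its minimum on $(0,\infty)$ is $5(\frac12-au_0^5)^{2/5}(4a)^{3/5}>2.709$. So $2.533\le b_0''\le2.618$. The function $-\Phi'''=(1-6au_0^5)u^{-4}+8au$ is decreasing on $[u_0,1]$, with values between $1.812$ and $2.055$. Therefore
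\begin{equation}\label{second}
3.43\le b_-''\le3.65,\qquad1.5\le b_+''\le1.72.
\end{equation}
Since $b_0(u_0)=0$, $b_0'(u_0)>0$ and $b_0''>0$, assertion (iii) follows from the table.

Taylor's formula at $u_0$ gives
\begin{gather*}
\psi\ge0.6\,v,\qquad j_-(1-u^2)\le0.3416\,(1-6.19\,v),\\
K_-\ge0.6147+3.289\,v+6.99\,v^2,\qquad K_+\ge0.1647+1.21\,v+3.39\,v^2 .
\end{gather*}
Here we used that $\psi$ is convex, that $j_-(1-u^2)$ is concave, and that $K_\pm''$ are increasing.

(i) By \eqref{ends} and \eqref{second}, $0<b_-'\le0.2151+3.65v$ and $b_-\ge0.2149v+1.715v^2$. The first two assertions follow at once. For $u<1$,
\[
\frac{b_-}{j_-(1-u^2)}\ge2.92\,(1+6.19v)(0.2149v+1.715v^2)\ge M.
\]

(ii) We have $b_+'\le-0.0984+1.72v\le1.2v\le2\psi$, and
\[
K_+-b_+'\ge0.2631-0.51v+3.39v^2>0.24.
\]
Put $t=1-u$. Then $j_+(1-u^2)\ge t-2.5t^2$, and Taylor's formula at $1$ gives $b_+\ge0.00098-0.1172t+0.75t^2$. Hence
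\[
b_++0.078\,j_+(1-u^2)\ge0.00098-0.0392\,t+0.555\,t^2>0,
\]
because the discriminant is negative.

(iv) We have $P-1.72N\ge0.429-4.936v+13.9v^2$. The right side decreases on $[0,0.134]$ and exceeds $0.017$ at $v=0.134$. Next, $P+4.65M-3N\ge0.153-5.16v+54.8v^2$, and this polynomial has negative discriminant. The last inequality is linear and holds at both endpoints.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pos}]
Suppose first that $\xi=0$. Then $\beta_1=\beta_2=D=0$ by Lemma \ref{lem:chord}, and
\[
\mathcal S=\frac{\sin^2\alpha}{2j_1j_2}\,(b_1+b_2).
\]
If $u<1$, then $\sin\phi>0$ by \eqref{phi}, so $\sin\alpha=0$. If $u=1$, then $b_1+b_2>0$ by Lemma \ref{lem:num}\,(iii). Both assertions follow in this case.

Now let $\xi>0$. We show that $\mathcal S>0$. Fix $u,\eta,\beta_1,\beta_2,\alpha$, and regard $\kappa_1,\kappa_2\in[-\frac12,\frac12]$ as free parameters. By \eqref{sigma} and \eqref{section}, the function
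\[
j_1j_2\,\mathcal S=j_2\sigma_1+j_1\sigma_2
\]
is affine in each of them separately. It is therefore enough to consider $\kappa_i=\pm\frac12$. Since $0<\eta\le1$, Lemma \ref{lem:num} gives
\[
\sigma_i\ge\begin{cases}\frac12P\xi-N\beta_i^2+\omega_ib_-&\text{if }\kappa_i=-\frac12,\\[2pt]
0.24\,\xi+\omega_ib_+&\text{if }\kappa_i=\frac12.\end{cases}
\]

\emph{Case 1: $\kappa_1=\kappa_2=\frac12$.} By Lemma \ref{lem:num}\,(ii) and \eqref{ch2},
\[
j_+\mathcal S\ge0.48\,\xi+\eta\sin^2\alpha\,\frac{b_+}{j_+}\ge(0.48-6\cdot0.078)\,\xi>0.
\]

\emph{Case 2: $\kappa_1=\kappa_2=-\frac12$.} By Lemma \ref{lem:num}\,(i) and \eqref{ch2},
\[
j_-\mathcal S\ge P\xi-NQ+MD.
\]
Let $t=\min\{1,M/(0.275N)\}$. A convex combination of the last two inequalities in \eqref{ch1} reads
\[
Q\le(3-1.28t)\,\xi+0.275\,tD.
\]
Hence
\[
NQ-MD\le\max\{1.72N,\;3N-4.65M\}\,\xi<P\xi,
\]
by Lemma \ref{lem:num}\,(iv).

\emph{Case 3: $\kappa_1=-\frac12$ and $\kappa_2=\frac12$, or vice versa.} The terms containing $\omega_i$ contribute $\eta\sin^2\alpha\,b_0/(j_+j_-)\ge0$ to $\mathcal S$. We use $\beta_i^2\le2\xi$, $P>1.72N$ and $j_+\le\frac12$ to obtain
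\[
\mathcal S\ge\Big(0.48-1.14\,\frac N{j_-}\Big)\xi\ge(0.48-1.14\cdot0.363)\,\xi>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vol}]
Combine \eqref{excess}, \eqref{free} and Proposition \ref{prop:pos}.
\end{proof}

\section{Density and uniqueness}

The argument above is local. To exploit this we recall the tube formula. For any rope packing the open normal disks of radius one are pairwise disjoint, and those centred in a Borel set $F\subset\Gamma$ fill the volume $\pi\H^1(F)$. Hence, for Borel sets $E\subset\R^3$,
\begin{equation}\label{tube}
\pi\H^1(\Gamma\cap E)\le|B_1(E)|,\qquad|B_1(\Gamma)\cap E|\le\pi\H^1(\Gamma\cap B_1(E)).
\end{equation}

\begin{proposition}[\textbf{Local volume inequality}]\label{prop:loc}
Let $\Gamma$ be a rope packing, let $\zeta:\R^3\to[0,1]$ be $1$-Lipschitz with compact support, and let $E=\{0<\zeta<1\}$. Suppose that the curvature of $\Gamma$ is at most $1/2$ almost everywhere in $B_5(\supp\zeta)$. Then, with an absolute constant $C$,
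\[
\sqrt{12}\int_\Gamma\zeta\,d\H^1\le\int_{\R^3}\zeta\,dy+C\,|B_3(E)|.
\]
\end{proposition}

\begin{proof}
Only rays starting within distance $\rho$ of $\supp\zeta$ are involved. For these, Sections 2--4 use the curvature bound only in $B_5(\supp\zeta)$, because $2\rho+2<5$.

If a ray starts at $x\notin B_2(E)$, then $\zeta$ is constant on $B_2(x)$. The densities $G,\mathcal T,\mathcal V$ and the field $X$ are bounded by absolute constants. By \eqref{area}, so is the ratio of $d\H^2$ to $d\theta\,ds$.

Write $\approx$ for equality up to an absolute multiple of $\H^1(\Gamma\cap B_2(E))$. Let $x$ and $y$ denote the start and the end of a ray. The change of variables leading to \eqref{volG}, followed by Lemmas \ref{lem:ex2} and \ref{lem:ex1}, gives
\begin{align*}
\int_{B_\rho(\Gamma)}\zeta\,dy-\sqrt{12}\int_\Gamma\zeta\,d\H^1
&\approx\iint\zeta(x)\,G\\
&=\iint_{\rm free}\zeta(x)\,G+\iint_{\rm blocked}\zeta(x)\,(G-\mathcal V)\\
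&\approx\iint_{\rm free}\zeta(x)\,G+\iint_{\rm blocked}\zeta(y)\,\sigma .
\end{align*}
The first term in the last line is non-negative by \eqref{free}. The second equals $\int_W\zeta\,\mathcal S\,u^2\cos\phi\,d\H^2$, which is non-negative by Proposition \ref{prop:pos}. By \eqref{tube} the error is at most $C|B_3(E)|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dens}]
For (iii) apply Proposition \ref{prop:loc} to
\[
\zeta(y)=\min\big\{1,\ (R+2-|y|)_+,\ (\dist(y,Z)-6)_+\big\}.
\]
This function equals $1$ on $B_{R+1}(0)\setminus B_7(Z)$. The length of $\Gamma$ in $B_{R+1}(0)\cap B_7(Z)$ is controlled by \eqref{tube}. We obtain
\[
\sqrt{12}\,\H^1(\Gamma\cap B_{R+1}(0))\le|B_{R+2}(0)|+C\,|B_{10}(Z)\cap B_{R+5}(0)|+O(R^2).
\]
The second inequality in \eqref{tube} now yields (iii). Part (i) is the case $Z=\emptyset$.

For (ii), the hexagonal array clearly has density $\pi/\sqrt{12}$. Conversely, let $\Gamma$ be stiff and invariant under a lattice $\Lambda$ of rank three. All objects in Sections 2 and 3 are then periodic, and \eqref{excess} holds on the torus $\R^3/\Lambda$. The density of $\Gamma$ is $\pi\H^1(\Gamma/\Lambda)/|\R^3/\Lambda|$.

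Suppose that it equals $\pi/\sqrt{12}$. Then the left side of \eqref{excess} is non-positive. So almost no ray is free, and $\mathcal S=0$ almost everywhere. By Proposition \ref{prop:pos}, Lemma \ref{lem:chord} and continuity,
\[
\xi=\beta_1=\beta_2=\sin\alpha=0\qquad\text{on all of }W.
\]

By \eqref{section}, for almost every $s$ we have $u=\cos(\theta-\theta_0)$, with a suitable $\theta_0$, on each component of $\{u>u_0\}$. Each component thus has length $\pi/3$, and together they fill the circle up to a null set. Hence the rays from $\gamma(s)$ fill a regular hexagon circumscribed about the unit circle in the normal plane $\Pi$. By the continuity of $r$ this holds for every $s$.

The midpoint of each side lies on $W$. Its second nearest point is the mirror image of $\gamma(s)$ in that side. This point again has normal plane $\Pi$, since $\beta_2=\sin\alpha=0$, and its hexagon shares the side. By induction, $\Pi$ is tiled by hexagons of points of $\Gamma$ whose normal plane is $\Pi$.

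Suppose that two different normal planes $\Pi,\Pi'$ meet in a line. This line contains an interior point $y$ of some hexagon in $\Pi$, and the centre of that hexagon is the only nearest point of $y$. But $y$ also lies in a hexagon in $\Pi'$, whose centre is a nearest point as well. So the two centres coincide and $\Pi=\Pi'$, a contradiction. Hence all normal planes are parallel, and $\Gamma$ is the hexagonal array of parallel lines.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ball}]
Theorem \ref{thm:vol} gives the upper bound $\frac{4\pi}3(R+\rho)^3/\sqrt{12}$.

For the lower bound, take a half-plane bounded by an axis through the centre of the ball, and a hexagonal lattice of spacing $2$ in it. Rotate about the axis all lattice points that lie in the ball and have distance at least $2$ from the axis. The resulting circles form a stiff rope packing. The hexagonal cells of these points have area $\sqrt{12}$. By Pappus' theorem they sweep out a solid whose volume is $\sqrt{12}$ times the total length. This solid covers the ball, except for points within a bounded distance of the axis or of the boundary sphere. Its volume is therefore at least $\frac{4\pi}3R^3-O(R^2)$.
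\end{proof}

\end{document}
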